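# Chaotic switching in strongly coupled Bose–Hubbard dimers: existence of Shilnikov orbits, T-points and homoclinic flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled, driven and lossy Kerr cavities are described semiclassically by a $\mathbb Z_2$-equivariant vector field on $\mathbb R^4$. For coupling $\kappa=2$, Giraldo, Broderick and Krauskopf found numerically that light switches chaotically between the cavities, and that this behavior is organized by Shilnikov bifurcations, a Bykov T-point and a homoclinic flip. We prove, without computer assistance, that each of these phenomena occurs for every sufficiently large $\kappa$. Every kneading sequence is realized on an explicit segment of the plane of pump strength and detuning. This plane also contains a number of T-points that grows at least like $\sqrt\kappa/\ln\kappa$, and a flip point whose asymptotic position we determine. For arbitrary coupling, we show that an inclination flip at the real saddle is always an orbit flip as well.

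## 1 Introduction

A pair of coupled optical microresonators is one of the simplest devices in which nonlinearity, driving and loss compete. For identical cavities with a common coherent drive, the field envelopes $A,B\in\mathbb C$ satisfy the semiclassical Bose–Hubbard dimer equations

$$
\begin{aligned}
\dot A&=i(\delta+|A|^2)A-A+i\kappa B+f,\\
\dot B&=i(\delta+|B|^2)B-B+i\kappa A+f .
\end{aligned}\tag{1}
$$

Here $f>0$ is the pump strength, $\delta$ the detuning and $\kappa$ the coupling, with the loss rate scaled to one. The flow commutes with the exchange $\eta(A,B)=(B,A)$.

Chaos in (1) was reported in [8]. Giraldo, Broderick and Krauskopf [7] then computed the bifurcation diagram in the $(f,\delta)$-plane for $\kappa=2$. They followed the unstable manifold of a symmetric saddle focus $p$ and determined its kneading sequences up to length twelve. They also identified two organizing centers: a Bykov T-point, where $p$ forms a heteroclinic cycle with a symmetric real saddle $q$, and a homoclinic flip of $q$. Later studies concern quantum trajectories [9], asymmetric driving [20] and a related two-field cavity [3]. The evidence for global bifurcations in these works is numerical, and we know of no existence proof for (1).

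Analytical results are available for other damped and driven two-mode systems. Kovačič and Wiggins [15] constructed Shilnikov orbits near a resonance, and their method has been applied to parametrically driven resonators [14]. Multi-pulse versions are due to Haller and Wiggins [11] and to Camassa, Kovačič and Tin [2]. These methods do not directly give connecting orbits from $p$ in (1), because the relevant Melnikov sums never vanish; see (17). Bykov cycles can also be obtained by unfolding a triple zero eigenvalue [1], but (1) has no such singularity; see (3).

We use two other limits to prove the following for **every sufficiently large $\kappa$**.

- *Chaotic switching* (Theorem 3.1). Every finite word is the kneading sequence of a Shilnikov orbit, and every infinite kneading sequence occurs. On an open set of parameters, a compact invariant set realizes every switching pattern.
- *T-points* (Theorem 5.1). The $(f,\delta)$-plane contains at least $C\sqrt\kappa/\ln\kappa$ Bykov T-points, where $C>0$ is a constant.
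- *Homoclinic flip* (Theorem 6.1). There is a flip point with $f/\sqrt\kappa\approx4.3$ and $\delta/\kappa\approx-15.2$.

Proposition 2.1 holds for all $\kappa$. It shows that the inclination flip reported in [7] must also be an orbit flip.

Section 2 collects exact identities. Section 3 constructs Shilnikov orbits by shooting, in the spirit of Hastings and Troy [12]. Section 4 derives a map from one pulse to the next, with errors small enough to allow an unbounded number of iterations. Sections 5 and 6 use this map to find the T-points and the flip, and Section 7 discusses what remains open. Sections 3 and 4 use separate scalings and separate auxiliary notation.

## 2 Background and structure of the equations

Put $u=(A+B)/2$, $v=(B-A)/2$, $n=|u|^2+|v|^2$ and $w=\operatorname{Re}(u\bar v)$. Then $|B|^2-|A|^2=4w$, and

$$
\begin{aligned}
\dot u&=-u+i(\delta+\kappa+n)u+2iwv+f,\\
\dot v&=-v+i(\delta-\kappa+n)v+2iwu,\\
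\dot n&=-2n+2f\operatorname{Re}u .
\end{aligned}\tag{2}
$$

The plane $\operatorname{Fix}(\eta)=\{v=0\}$ is invariant. An equilibrium $u=\sqrt I e^{i\phi_*}$ in it satisfies $f\cos\phi_*=\sqrt I$ and $\tan\phi_*=\Delta$, where $\Delta=\delta+\kappa+I$. Its eigenvalues are $-1\pm i\omega$ along the plane and $-1\pm\mu$ transverse to it, with

$$
\omega^2=\Delta(\Delta+2I),\qquad \mu^2=(2\kappa-\Delta)(2I+\Delta-2\kappa).\tag{3}
$$

If $\omega>0$ and $\mu>1$, the equilibrium is a saddle focus $p$. Its unstable manifold has two branches $W^u_\pm(p)$, labeled by the initial sign of $w$. The eigenvalue $-1-\mu$ determines the strong stable manifold $W^{ss}(p)$. A homoclinic orbit to $p$ is a *Shilnikov orbit*, and it is of chaotic type if $\mu>2$ [18].

Following [7], we record $+$ at each local maximum of $4w$ above $3$, and $-$ at each local minimum below $-3$. This gives the *itinerary* of an orbit. The itinerary of $W^u_+(p)$ is the *kneading sequence*.

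We use the standard definitions of flips [13]. Let $\gamma$ be a homoclinic orbit to a real saddle with simple leading eigenvalues $\lambda^s<0<\lambda^u$. Assume that $\gamma$ is nondegenerate, meaning that the adjoint variational equation has a nonzero bounded solution $\Psi$ that is unique up to a factor. An *orbit flip* in the unstable manifold means that $e^{-\lambda^ut}\dot\gamma\to0$ as $t\to-\infty$. An *inclination flip* of the stable manifold means that $e^{\lambda^st}\Psi\to0$ as $t\to-\infty$. Reversing time gives the other two flips.

**Proposition 2.1** [Identities for arbitrary parameters]. *Let $\gamma=(u,v)$ be a solution of (2).*

*(i) A function $\xi$ solves the variational equation along $\gamma$ if and only if $ie^{2t}\xi$ solves its adjoint.*

*(ii) If $\gamma$ is homoclinic to a hyperbolic equilibrium, then $\int_{\mathbb R}\operatorname{Im}(\bar u\dot u+\bar v\dot v)\,dt=0$.*

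*(iii) Let $\gamma$ be a nondegenerate homoclinic orbit to a saddle with eigenvalues $-1\pm a$ and $-1\pm b$, where $1<a<b$. Then the stable manifold has an inclination flip if and only if $\gamma$ has an orbit flip in the unstable manifold. The same holds with the two manifolds exchanged.*

*Proof.* With $z=(A,B)$, system (1) has the form $\dot z=-z+i\nabla H(z)$ for a real polynomial $H$. Its variational equation is $\dot\xi=-\xi+iS\xi$ with $S$ real symmetric. The adjoint equation is $\dot\Psi=\Psi+S(i\Psi)$, and substitution gives (i).

Next, $\dot H=\langle-i(\dot z+z),\dot z\rangle=-\operatorname{Im}(\bar A\dot A+\bar B\dot B)$. Integration gives (ii).

In (iii) we have $\lambda^u=a-1$ and $\lambda^s=-a-1$. The function $\Psi=ie^{2t}\dot\gamma$ is therefore bounded, and it solves the adjoint equation by (i). The claim follows from $e^{\lambda^st}\Psi=ie^{-\lambda^ut}\dot\gamma$ and $e^{\lambda^ut}\Psi=ie^{-\lambda^st}\dot\gamma$. ∎

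Part (i) is the familiar symmetry of uniformly damped Hamiltonian systems [4]. Part (iii) is the damped analogue of the known coincidence of the two flips in Hamiltonian systems.

## 3 Shilnikov bifurcations and kneading sequences

**Theorem 3.1** [Chaotic switching]. *Fix $F_0>1$. For every sufficiently large $\kappa$, the segment*

$$f=F_0\sqrt\kappa,\qquad |\delta+2\kappa|<2\sqrt{F_0^2-1}$$

*contains a point $\mathbf{HOM}$ with the following properties.*

*(i) At $\mathbf{HOM}$, a symmetric saddle focus $p$ has a pair of Shilnikov orbits of chaotic type, with itineraries $(+)$ and $(-)$.*

*(ii) In each neighborhood of $\mathbf{HOM}$ on the segment, every finite word starting with $+$ is the kneading sequence of a Shilnikov orbit. Every infinite sequence starting with $+$ also occurs there as a kneading sequence.*

*(iii) For all $(f,\delta,\kappa)$ near $\mathbf{HOM}$, there is a compact invariant set of positive topological entropy on which every itinerary in $\{+,-\}^{\mathbb Z}$ occurs.*

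### 3.1 Rescaling and the limiting system

We use the intensity $I=\kappa+O(1)$ of $p$ as the parameter. Then $\Delta=(f^2/I-1)^{1/2}=\Delta_0+O(\kappa^{-1})$, where $\Delta_0=\sqrt{F_0^2-1}$, and $\delta=\Delta-\kappa-I$. Set

$$h=1/\mu,\qquad \varpi=\sqrt{2I\Delta}/\mu .$$

Both decrease with $I$. We consider the interval on which $h\le h_0$ and $\varpi\ge\frac12$, for a small constant $h_0$. By (3), $\delta+2\kappa$ runs from $\frac32\Delta_0+o(1)$ to $-\frac12\Delta_0+o(1)$ on this interval, and $\mu^2=O(\kappa)$.

Write $u=Re^{i\phi}$, $v=e^{i\phi}(a+ib)$ and $Q=f\sin\phi/R-\Delta$. Then (2) gives

$$
\begin{aligned}
\dot a&=-a+(2\kappa-\Delta+2a^2-Q)b,\\
\dot b&=-b+\Big(\frac{\mu^2}{2\kappa-\Delta}+2(n-I)-4a^2-2b^2+Q\Big)a,\\
\dot\phi&=n-I+2a^2-Q,\qquad \dot n=-2n+2fR\cos\phi .
\end{aligned}
$$

We introduce the time $\tau=\mu t$ and the variables

$$
a=\frac{\mu r}{2\sqrt\kappa},\quad b=\frac{\mu^2\ell}{4\kappa^{3/2}},\quad n-I=\frac{\mu^2J}{4\kappa},\quad \phi-\phi_*=\frac{\mu\Phi}{2\kappa}.
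$$

Since $R^2=n-a^2-b^2$, we have $Q=\phi-\phi_*+O(\mu^2/\kappa^2)$. Taylor expansion yields

$$
\begin{aligned}
r'&=(1+O(\kappa^{-1}))\ell-hr,\\
\ell'&=(1+J-2r^2+h\Phi+O(\kappa^{-1}))r-h\ell,\\
\Phi'&=J/2+r^2-h\Phi+O(\kappa^{-1}),\\
J'&=-2\varpi^2\Phi-h(J+r^2+\Phi^2)+O(\kappa^{-1}).
\end{aligned}\tag{4}
$$

The error bounds are uniform in $C^2$ on bounded sets. The last two errors vanish at the origin and are even in $(r,\ell)$.

Because $\varpi$ can be large, we work with $Z=J+2r^2+2i\varpi\Phi$. It satisfies $|\Phi|\le|Z|$ and

$$
Z'=(i\varpi-h)Z+4r\ell-h(3r^2+\Phi^2)+O(h\kappa^{-1/2})(|Z|+r^2+\ell^2).\tag{5}
$$

The shooting variable is $y=-\ell/r$, for which

$$
y'=(1+O(\kappa^{-1}))y^2-1-\operatorname{Re}Z+4r^2-h\Phi+O(\kappa^{-1}).\tag{6}
$$

For fixed $\varpi$ and $\kappa\to\infty$, system (4) becomes

$$
r''=(1+J-2r^2)r,\qquad \Phi'=J/2+r^2,\qquad J'=-2\varpi^2\Phi .\tag{7}
$$

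The key property of (7) is that the first pulse of its unstable branch is log-concave for every $\varpi$.

**Lemma 3.2.** *Consider the unstable branch of the origin of (7) that starts with $r>0$. Along it, $y'>0$ as long as $r>0$. Either $y$ reaches $3/2$ in finite time, or $y\to1$ and the branch is homoclinic. In the second case $\varpi\neq1/2$, and*

$$
\int(2r'^2-J\Phi')\,d\tau=\tfrac12\int(r'^2+r^2)\,d\tau>0.\tag{8}
$$

*Proof.* System (7) has a first integral. On the unstable branch it gives

$$
r'^2=r^2-r^4+Jr^2+J^2/4+\varpi^2\Phi^2.\tag{9}
$$

Let $g=(J^2/4+\varpi^2\Phi^2)^{1/2}/r$. Then $y^2=1-r^2+J+g^2$, and so $y'=r^2+g^2>0$. Since $|J|\le2rg$,

$$
|1-y^2|\le|r^2-g^2|+2rg\le\sqrt2\,y'.\tag{10}
$$

The solution exists and has $r>0$ as long as $y$ is bounded. By (10), $y$ either reaches $3/2$ or increases from $-1$ to $1$. In the latter case $r$ decays exponentially, and by (9) so do $J$ and $\Phi$.

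In this homoclinic case, shift time so that $y(0)=0$. We have $|y|<1$, and (10) gives $|y|\ge\tanh(|\tau|/\sqrt2)$. Hence

$$e^{-|\tau|}\le r(\tau)/r(0)\le\operatorname{sech}(\tau/\sqrt2).$$

Integrating $Z'=i\varpi Z+2(r^2)'$ with $Z(\pm\infty)=0$ shows that $\int r^2\cos\varpi\tau\,d\tau=0$. On the other hand,

$$
\frac1{r(0)^2}\int r^2\cos\varpi\tau\,d\tau\ge1-\frac{\varpi^2}2\int\tau^2\operatorname{sech}^2\frac{\tau}{\sqrt2}\,d\tau=1-\frac{\sqrt2\pi^2}{6}\varpi^2 .
$$

The right side is positive for $\varpi=1/2$, so this value is excluded.

Finally, put $G=\int J\Phi'$. By (7), $G=\int(J^2/2+Jr^2)=2\varpi^2\int\Phi^2$. Integrating (9) gives $\int r'^2=\int(r^2-r^4+Jr^2/2)+G$. Multiplying the first equation of (7) by $r$ gives $\int(Jr^2/2-r^4)=-\frac12\int(r'^2+r^2)$. These two identities imply (8). ∎

### 3.2 The first excursion of $W^u_+(p)$

**Lemma 3.3.** *There is $h_0>0$ such that the following holds for large $\kappa$, $h\le h_0$ and $\varpi\ge1/2$. Along $\gamma=W^u_+(p)$, the function $y$ crosses $[-\frac12,\frac34]$ with $y'>0$. Afterwards exactly one of three cases occurs:*

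- *(S) $y$ first leaves $(\frac12,\frac32)$ at $\frac32$, transversally;*
- *(N) $y$ first leaves $(\frac12,\frac32)$ at $\frac12$, transversally;*
- *(H) $y$ never leaves, and $\gamma$ is a homoclinic orbit not contained in $W^{ss}(p)$.*

*Before any exit, $w$ has exactly one critical point, which is a nondegenerate maximum with $4w>3$. Case (N) holds at $h=h_0$, and case (S) holds at $\varpi=1/2$.*

*Proof. Local estimates.* Let $d=1/100$ and $h\le1/10$. In the box $0<r\le d$, $|y|\le2$, $|Z|\le1/10$, equations (5) and (6) give, for large $\kappa$,

$$
|y'-(y^2-1)|\le\tfrac14,\qquad -2h|Z|-9r^2\le|Z|'\le-\tfrac h2|Z|+9r^2.\tag{11}
$$

Within the box, the cone $|y+1|\le\frac12$ is forward invariant, and $r'\ge r/3$ on it. The cone $|y-1|\le\frac12$ has $r'\le-r/3$, and both of its faces are crossed strictly outward. Normalize time by letting $r$ first reach $d$ at $\tau=0$. Then

$$
|y+1|<\tfrac12,\qquad r\le de^{\tau/3},\qquad |Z|\le14r^2\qquad(\tau\le0).\tag{12}
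$$

*Limits.* Take a sequence of parameters with $\kappa\to\infty$, $h\to h_\infty$ and $\varpi\to\varpi_\infty\in[\frac12,\infty]$. If $\varpi_\infty<\infty$, then $h_\infty=0$. By (12), a subsequence of the branches converges on compact time intervals to the branch in Lemma 3.2.

If $\varpi_\infty=\infty$, apply variation of constants to (5) and integrate the terms $4r\ell-3hr^2$ by parts. With (12), this shows that $Z\to0$ on compact time intervals. The limit is then the unstable branch of

$$
r''+2h_\infty r'=(1-h_\infty^2)r-4r^3.\tag{13}
$$

For $h_\infty=0$, this is a translate of $r=2^{-1/2}\operatorname{sech}\tau$, $y=\tanh\tau$.

*The three cases.* It suffices to establish the alternatives for late terms of any such sequence with $h_\infty=0$. The limit has $y'>0$, and $y'$ converges by (6). This gives the crossing of $[-\frac12,\frac34]$. If the limit reaches $y=3/2$, then (S) holds.

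Otherwise the limit is homoclinic, and at a fixed time $\gamma$ has $r<d$, $|Z|<1/20$ and $|y-1|<1/4$. By (11), it then stays in the box until it leaves the cone transversally. If it never leaves, then $r\to0$ and $Z\to0$, so $\gamma$ is homoclinic.

Suppose that these homoclinic orbits lie in $W^{ss}(p)$ for infinitely many terms. Then $Z=O(e^{-\tau})$ for each term. Integrating the lower bound in (11) from infinity gives

$$|Z(\tau)|\le9\int_\tau^\infty e^{2h(\tau'-\tau)}r(\tau')^2\,d\tau'\le Cr(\tau)^2,$$

with $C$ independent of the term. The orbits thus have uniform exponential bounds at both ends. Proposition 2.1(ii) reads $\int(2\ell r'-J\Phi')\,d\tau=0$, and we may pass to the limit in it. For finite $\varpi_\infty$ this contradicts (8). For $\varpi_\infty=\infty$ we have $\Phi'\to0$, which gives the contradiction $\int r'^2=0$.

*The maximum.* We have $w=\mu Rr/(2\sqrt\kappa)$ and $R'/R=h(f\cos\phi/R-1-2ab)=O(\kappa^{-1})$. Thus $(\ln w)'=-y-h+O(\kappa^{-1})$, and the derivative of the error along $\gamma$ is $O(\varpi/\kappa)=o(1)$. Hence $w$ has a single critical point, a nondegenerate maximum. There $4w\ge\mu d>3$, provided $h_0<d/3$.

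*The end points.* At $\varpi=1/2$, Lemma 3.2 gives (S). At $h=h_0$, the limit is (13) with positive damping. For small $h_0$, its unstable branch reaches $y>3/4$. The branch has negative energy, so $|y+h_0|=|r'/r|<1$ throughout. It converges to a nonzero equilibrium, where $y=-h_0$. Hence (N) holds for large $\kappa$. ∎

### 3.3 Returns to the saddle focus

Symbolic dynamics near a symmetric pair of Shilnikov orbits is well known under genericity assumptions [10, 16, 19]. We prove the version we need, using an adjoint solution as in Lin's method [17]. By Proposition 2.1, the only nondegeneracy required is the one established in Lemma 3.3.

Suppose that, at some parameter point, $\omega>0$, $\mu>3$, and $\gamma=W^u_+(p)$ is homoclinic and not contained in $W^{ss}(p)$. We return to the time $t$. Choose equivariant coordinates $(x,S)\in\mathbb R\times\mathbb R^3$ near $p$ such that $W^s_{\rm loc}=\{x=0\}$, $W^u_{\rm loc}=\{S=0\}$, and $x>0$ on $W^u_+$.

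Let $\gamma(0)$ lie on $x=d_0$ for a small $d_0$, and let $\Sigma$ be a small section through a point $\gamma(t_0)\in W^s_{\rm loc}$. For nearby parameters, let $M$ be the $x$-coordinate at which $W^u_+(p)$ meets $\Sigma$. A point $z\in\Sigma\cup\eta\Sigma$ with small $x(z)\ne0$ reaches $|x|=d_0$ after a time $T$. It then returns to a point $\Pi(z)\in\Sigma\cup\eta\Sigma$.

We say that a function on a path *covers* an interval if its range equals that interval.

**Lemma 3.4.** *Let $\Sigma$, the parameter neighborhood and $\epsilon>0$ be sufficiently small. Consider a path of points $z$ and parameters along which $|M|\le\epsilon$ and $x(z)$ covers $[-\epsilon,\epsilon]$. For either prescribed sign, there is a closed subpath on which $x(z)$ has that sign, $T\le\ln(1/\epsilon)$, and $x(\Pi(z))$ covers $[-\epsilon,\epsilon]$.*

*Proof.* We first show that there are constants $C_0>0$ and $\vartheta$ with

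$$
x(\Pi(z))=\operatorname{sgn}x(z)\,\big[M+C_0e^{-T}(\cos(\omega T+\vartheta)+\mathcal R)\big],\qquad|\mathcal R|\le\tfrac12 .\tag{14}
$$

By symmetry we may take $x(z)>0$. Parametrize the orbit so that $z(-T)=z$. Put $\xi(t)=z(t)-\gamma(t)$, where $\gamma$ is the unstable branch at the current parameters.

Near $p$, the coordinate $x$ grows at a rate greater than $2$. Also $\dot S=(L+O(|x|+|S|))S$, where $\|e^{Lt}\|\le e^{-t}$ in a suitable norm. The integral of $|x|+|S|$ over the passage is uniformly bounded, so $|S(t)|\le Ce^{-(T+t)}$. Integrating the difference of the $x$-components backward from $t=0$ gives the same bound for that difference. Thus $|\xi(t)|\le Ce^{-(T+t)}$ on $[-T,t_0]$.

Extend $x|_\Sigma$ to be constant along orbits near $\Sigma$. Let $\Psi$ be the adjoint solution along $\gamma$ that equals the gradient of this function at $t_0$. Since $\Psi\perp\dot\gamma$, we have $\Psi=\Psi_0+o(e^t)$ as $t\to-\infty$, uniformly in the parameters. Here $\Psi_0$ solves the adjoint of the linearization at $p$ within $\operatorname{Fix}(\eta)$.

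At the homoclinic parameter, $\Psi_0\neq0$. Otherwise $\Psi=O(e^{(\mu+1)t})$ as $t\to-\infty$, and Proposition 2.1(i) makes $ie^{-2t}\Psi$ a nonzero multiple of $\dot\gamma$. But $\Psi$ is normal to $W^s(p)$, so $\Psi=O(e^{-(\mu-1)t})$ as $t\to\infty$. This would place $\gamma$ in $W^{ss}(p)$.

At the same parameter, $\gamma-p=\gamma_0+o(e^{-t})$ as $t\to\infty$, where $\gamma_0\ne0$ solves the linearization within $\operatorname{Fix}(\eta)$. The orbit $\eta\gamma$ has the same leading term.

Now $\frac d{dt}\langle\Psi,\xi\rangle=O(|\Psi||\xi|^2)=O(e^{-2T-t})$. Integrating from $-T+t_1$ to $t_0$ gives

$$x(\Pi(z))-M=\langle\Psi(t_1-T),\xi(t_1-T)\rangle+O(e^{-T-t_1}).$$

Choose $t_1$ large, and then the neighborhoods small. Up to an arbitrarily small multiple of $e^{-T}$, the right side equals $\langle\Psi_0(t_1-T),\gamma_0(t_0+t_1)\rangle$. This pairing is independent of $t_1$ and has the form $C_0e^{-T}\cos(\omega T+\vartheta)$ with $C_0>0$. This proves (14).

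As $x(z)$ goes from $\pm\epsilon$ to $0$, the time $T$ varies continuously from at most $\frac12\ln(1/\epsilon)$ to infinity. Take a subpath on which $T/\ln(1/\epsilon)$ covers $[0.6,0.9]$. On it, $C_0e^{-T}>4\epsilon$, and $\omega T$ varies by more than $2\pi$. By (14), $x(\Pi(z))$ takes values above $\epsilon$ and below $-\epsilon$. A further restriction gives the required subpath. ∎

*Proof of Theorem 3.1.* Cases (S) and (N) define disjoint open sets of parameters, each containing an end point of the interval. Hence (H) occurs, and (i) holds at every such parameter.

Near $p$, the manifold $W^s_{\rm loc}$ is a graph $\ell=-y^sr$ with $|y^s-1|<1/4$, so it separates the two exit faces. Near a parameter of type (H), the branch remains close to $p$ after meeting $\Sigma$ until it exits, by (11). Therefore $M=0$ is equivalent to (H), and the sign of $M$ decides between (S) and (N).

Since $M$ is analytic and the end points are not of type (H), there are only finitely many parameters of type (H). One of them has (S) on one side and (N) on the other. We call it $\mathbf{HOM}$; the function $M$ changes sign there.

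Take a short parameter interval around $\mathbf{HOM}$ on which $M$ covers $[-\epsilon,\epsilon]$, and apply Lemma 3.4 repeatedly to $W^u_+(p)\cap\Sigma$. Each excursion is $C^2$-close to $\gamma$ or $\eta\gamma$. By Lemma 3.3, it contributes exactly one symbol, namely the sign of the preceding value of $x$. Any finite word can thus be prescribed, and a zero of the next value of $x$ gives a Shilnikov orbit with that word. Nested intervals give the infinite sequences. This proves (ii).

For (iii), fix parameters with $|M|<\epsilon$ and apply the lemma to a curve in $\Sigma$. Every one-sided itinerary is realized with bounded return times. Limits of shifted orbits give a compact invariant set whose return map factors onto the full two-sided shift. Since the return times are bounded, the flow has positive entropy. ∎

## 4 Pulses near the resonant circle

Let $D=-(\delta+\kappa)>\kappa$, and set

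$$
c=\cos\alpha=\sqrt{\kappa/D},\quad m=\sin\alpha,\quad F=\sec\theta=f/\sqrt D,\quad \varepsilon=(2\kappa)^{-1/2}.
$$

All estimates are uniform for $\theta$ in a compact subset of $(0,\pi/2)$ and $0<c\le c_0<1$. In particular, $c$ may tend to zero. Write

$$
v=\sqrt D\,se^{i\psi},\qquad u=\sqrt D\,e^{i\psi}(cx+iy)=\sqrt D\,\rho e^{i\phi},\qquad \rho^2+s^2=1+2c\nu .
$$

In the time $T=2\sqrt{\kappa D}\,t$, system (2) becomes exactly

$$
\begin{aligned}
s'&=-s(xy+\varepsilon^2c),\\
x'&=(x^2-1)y+\varepsilon^2(F\cos\psi-cx),\\
y'&=s^2x-c^2(x^2-1)x-\varepsilon^2c(y+F\sin\psi),\\
\psi'&=\nu+c(x^2-1),\\
\nu'&=\varepsilon^2(F\rho\cos\phi-1-2c\nu).
\end{aligned}\tag{15}
$$

We also use the slow time $\tau=\varepsilon T$ and the quantities $j=\nu/\varepsilon$ and $E=s^2(1-x^2)/(4\varepsilon^2)$. Differentiation gives

$$
E'=-2\varepsilon^2cE-\tfrac12s^2x(F\cos\psi-cx),\qquad
\phi'=\nu+\frac{cs^2x^2}{\rho^2}-\frac{\varepsilon^2cF\sin\phi}{\rho}.\tag{16}
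$$

### 4.1 The invariant plane and its stable manifold

On $\operatorname{Fix}(\eta)$ we have $\rho^2=1+2\varepsilon cj$ and

$$d\phi/d\tau=j-\varepsilon cF\sin\phi/\rho,\qquad dj/d\tau=F\rho\cos\phi-\rho^2 .$$

For $\varepsilon=0$ this is a pendulum with torque, whose energy is

$$\mathcal E=j^2/2+\phi+\theta-F(\sin\phi+\sin\theta).$$

It has a center at $(\theta,0)$ and a saddle at $(-\theta,0)$. The set $\{\mathcal E=0,\ -\theta<\phi<2\pi-\theta\}$ is a homoclinic loop $\Gamma$ around the center.

For small $\varepsilon>0$, the two equilibria continue to points $p$ and $q$. By (3), they have $\mu^2\sim4\kappa(D-\kappa)$ and $\omega^2\sim\pm2D\tan\theta$. Thus $p$ is a saddle focus with $\mu>3$. The point $q$ is a real saddle with two-dimensional stable and unstable manifolds, and its strong directions are transverse to the plane.

The planar system has divergence $-2\varepsilon c<0$. Follow the two separatrices of $q$ along $\Gamma$ until they meet $j=0$, and join them by a segment. By the divergence theorem, the flow enters the enclosed region across this segment. Bendixson's criterion excludes periodic orbits and loops, so every interior orbit converges to $p$. In particular, **there is a connection from $q$ to $p$**.

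Near any point of $\Gamma$, an arc of $W^s(q)$ is the zero set of a function $\zeta=\mathcal E+o(1)$ that is continuous in the point and the parameters. Near the part of $\Gamma$ with $j<0$, points with $\zeta<0$ converge to $p$.

Near the plane, $(\phi,\nu,W,P)$ with $W=sx$ and $P=sy$ are smooth coordinates, also at $c=0$. They satisfy

$$W'=-P+O(\varepsilon^2)|(W,P)|,\qquad P'=-(m^2+2c\nu-2s^2)W+O(\varepsilon^2)|(W,P)|.$$

For $\varepsilon=0$, a fixed narrow annulus $\mathcal M=\{s=0,\ |\nu|\le\nu_0\}$ is therefore normally hyperbolic, and the flow on it is a shear.

We use Fenichel's theorem [5, 6] in the following form. The local stable and unstable manifolds of such an annulus persist and are foliated by one-dimensional fibers. The manifolds and fibers depend smoothly on the parameters, here $(\varepsilon^2,c,F)$. An orbit on a stable fiber is asymptotic to the orbit of its base point, provided the latter stays in $\mathcal M$.

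For $\varepsilon=0$, these manifolds lie in $s^2=W^2$, and the fibers lie in level sets of $\nu$. Since the plane stays invariant, $s^2-W^2=O(\varepsilon^2s^2)$ on the perturbed manifolds. This has two consequences on the section $s=\sqrt\varepsilon$, for bounded $E$ and $j$.

- The local stable manifold is the zero set of a continuous function $\xi=E+O(\varepsilon)$. The base point of a point on it is $(\phi,j)+o(1)$.
- The unstable fibers of $p$ and $q$, which are $W^u(p)$ and the strong unstable manifold $W^{uu}(q)$, arrive with $E=O(\varepsilon)$, $j=o(1)$ and $\phi=\pm\theta+o(1)$, respectively.

### 4.2 The pulse map

A *pulse* is an excursion into $s>\sqrt\varepsilon$. If $E$ is bounded, then $x=\pm1+O(\varepsilon)$ throughout a pulse. This sign is the sign of $w$, and we call it the sign of the pulse. When defining phases, we apply $\eta:(x,y,\psi)\mapsto(-x,-y,\psi+\pi)$ if necessary, so that $x>0$.

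Let $\psi_k,j_k,\tau_k$ be the values at the center $y=0$ of the $k$th pulse. Let $E_k$ be the value at its end, and $E_0$ the value at the start of the first pulse. The increments of $E_k$ below are Melnikov terms of the kind used in [2, 11].

**Lemma 4.1.** *Fix $\beta>0$ and put $\lambda=\varepsilon\ln(2\kappa)$. As long as $E_k$ and $j_k$ stay in a fixed bounded set, the $k$th pulse ends at $(\phi,j)=(\psi_k+\alpha,j_k)+o(1)$, and*

$$E_k=E_{k-1}-m(F\cos\psi_k-c)+O(\varepsilon).$$

*If $|E_k|\ge\beta\lambda$, another pulse follows. It has the opposite sign if $E_k>0$, and the same sign if $E_k<0$. With $d_k=\tau_{k+1}-\tau_k$,*

$$
\begin{aligned}
d_k&=(1+o(1))\,\frac\varepsilon m\ln\frac{2\kappa}{|E_k|},\\
\psi_{k+1}&=\psi_k+2\alpha+j_kd_k+O(\varepsilon),\\
j_{k+1}&=j_k+\big(F\cos(\psi_k+\alpha)-1+o(1)\big)d_k .
\end{aligned}
$$

*Proof. During a pulse.* From (15) and the definition of $E$,

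$$x=1+O(\varepsilon^2/s^2),\quad y^2+s^2=m^2+O(\varepsilon),\quad y'=s^2+O(\varepsilon^2/s^2),\quad s'/s=-y+O(\varepsilon).$$

The pulse starts at $y=-m+O(\varepsilon)$. The amplitude $s$ grows exponentially until $y=-m/2$. The interval $|y|\le m/2$ is then crossed once, in bounded time. Afterwards $s$ decays exponentially, and the pulse ends at $y=m+O(\varepsilon)$. Its duration in $T$ is $(1+o(1))m^{-1}\ln(1/\varepsilon)$.

The exponential rates give $\int\varepsilon^2s^{-2}\,dT=O(\varepsilon)$. Hence

$$\int s^2\,dT=2m+O(\varepsilon),\qquad \psi(T)=\psi_k+\int_{T_k}^T\nu\,dT+O(\varepsilon),$$

where $T_k=\tau_k/\varepsilon$. In particular, $\psi-\psi_k=O(\varepsilon(1+|T-T_k|))$. By (16), the pulse changes $E$ by $-m(F\cos\psi_k-c)+O(\varepsilon)$. At its start and end, $\phi-\psi=\arg(cx+iy)$ equals $-\alpha+O(\varepsilon)$ and $\alpha+O(\varepsilon)$, respectively.

*Between pulses.* Put $U=mW-P$ and $V=mW+P$. While $s^2\le\varepsilon$,

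$$U'=mU+O(\varepsilon)|(U,V)|,\qquad V'=-mV+O(\varepsilon)|(U,V)|.$$

The identity $P^2+c^2W^2=s^2(1+2c\nu-s^2)$ gives

$$UV=-4\varepsilon^2E+O(\varepsilon)(U^2+V^2).$$

Initially $V\asymp\sqrt\varepsilon$ and $|U|\ll V$. The variable $V$ decays at rate $m+O(\varepsilon)$ until $|U|=V$. After that, $|U|\ge|V|$, and $|U|$ grows at the same rate. Thus $\int s^2dT=O(\varepsilon)$. By (16), $E$ changes by $O(\varepsilon)=o(\lambda)$ over times $O(\ln(1/\varepsilon))$.

It follows that $|U|=V$ is reached, at a point where $UV=-(4+o(1))\varepsilon^2E_k$. The next pulse has the sign of $U$, which proves the sign rule. The passage takes the time $(1+o(1))m^{-1}\ln(1/(\varepsilon|E_k|))$. Adding the two half pulses gives $d_k$.

During the passage, $\phi$ changes by $\int\nu\,dT+O(\varepsilon)$. Together with the phases at the ends of the pulses, this gives

$$\psi_{k+1}-\psi_k=2\alpha+\int_{\tau_k}^{\tau_{k+1}}j\,d\tau+O(\varepsilon).$$

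The integral is $j_kd_k+O(\lambda^2)$, and $\lambda^2=o(\varepsilon)$.

Finally, between the two centers we have $\rho e^{i\phi}=e^{i(\psi_k+\alpha)}+O(s^2)+o(1)$, while $\int s^2d\tau=O(\varepsilon)=o(d_k)$. The last equation of (15) gives the formula for $j_{k+1}$. ∎

For fixed $\alpha$, $\theta$ and $k$, the unstable fibers of $p$ and $q$ have $\psi_k=\pm\theta+(2k-1)\alpha+o(1)$ and $j_k=o(1)$. Summing the increments gives

$$
2E_k=k\sin2\alpha-\sin2k\alpha\pm\tan\theta\,(1-\cos2k\alpha)+o(1),\tag{17}
$$

provided the limiting values of $E_1,\dots,E_{k-1}$ are nonzero. The upper sign belongs to $p$, and then the limit is positive for every $k\ge1$. In this regime, $W^u(p)$ therefore cannot return to the plane after a bounded number of pulses.

## 5 Bykov T-points

We now let the number of pulses grow with $\kappa$.

**Theorem 5.1** [T-points]. *There is $C>0$ such that, for every sufficiently large $\kappa$, the $(f,\delta)$-plane contains at least $C\sqrt\kappa/\ln\kappa$ points with the following properties.*

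*(i) Both branches of $W^u(p)$ lie in the two-dimensional manifold $W^s(q)$. Each makes $N$ pulses of alternating sign, where $N\asymp\sqrt\kappa/\ln\kappa$ is odd and is different for different points.*

*(ii) The manifolds $W^u(q)$ and $W^s(p)$ intersect transversally along an orbit in $\operatorname{Fix}(\eta)$.*

*(iii) The point is a limit of Shilnikov bifurcations of chaotic type, at which the flow has positive entropy.*

*These points satisfy $-\delta\asymp\kappa^2/\ln^2\kappa$ and $f\asymp\kappa/\ln\kappa$.*

*Proof. The parameter rectangle.* Set $c=b\lambda/2$, and use $(\theta,b)$ in place of $(f,\delta)$. Let $\theta_*\in(0,\pi/2)$ solve $\tan\theta_*-\theta_*=\pi/2$; note that $\theta_*>1$. Define

$$\sigma(\tau)=\theta-b\tau-\tau^2/2,\qquad 2\bar E(\tau)=\tan\theta+F\sin\sigma(\tau)+b\tau .\tag{18}$$

For $b=0$, the first positive zero of $\bar E$ is $2\sqrt\theta$, and it is simple. It continues to a smooth first zero $\tau_*(\theta,b)$. Since $F\cos\theta=1$, implicit differentiation gives $\partial_b\tau_*=0$ at $b=0$. Put

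$$\mathcal E_*=\pi-2(\tan\theta-\theta)-2b\tau_* .$$

At $(\theta_*,0)$ we have $\mathcal E_*=0$, and the derivatives $\partial_\theta\tau_*$, $\partial_b\mathcal E_*$ and $\partial_\theta\mathcal E_*$ are all nonzero. Hence $(\tau_*,\mathcal E_*)$ are local coordinates, and the curve $\mathcal E_*=0$ enters $b>0$. Fix a small rectangle

$$\mathcal Q=\{\tau_-\le\tau_*\le\tau_+,\ |\mathcal E_*|\le e_0\}$$

in $b>0$, close to $(\theta_*,0)$. Let $\beta=\frac14\min_{\mathcal Q}b$.

*Averaging.* We follow $W^u_+(p)$. Here $2\alpha=\pi-b\lambda+O(\lambda^3)$ and $m=1+O(\lambda^2)$. Write $\psi_k=\sigma_k+(k-\frac12)\pi$ and set $\tau_1=0$. The initial values are

$$\sigma_1=\theta+o(1),\quad j_1=o(1),\quad E_0=o(\lambda),\quad E_1=\tan\theta+o(1).$$

While $E_k>\beta\lambda$, the pulses alternate in sign. Lemma 4.1 gives $1-o(1)\le d_k/\lambda\le\frac32+o(1)$ and

$$
\begin{aligned}
\sigma_{k+1}-\sigma_k&=j_kd_k-b\lambda+o(\lambda),\\
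j_{k+1}-j_k&=\big((-1)^kF\cos\sigma_k-1\big)d_k+o(\lambda),\\
E_{k+1}-E_{k-1}&=(-1)^kF(\sin\sigma_{k+1}-\sin\sigma_k)+b\lambda+o(\lambda).
\end{aligned}\tag{19}
$$

Stop at the first index $N_1\ge1$ for which

$$E_k\le\beta\lambda,\quad\text{or}\quad|\sigma_k|\ge\pi/2,\quad\text{or}\quad j_k\ge b/2,\quad\text{or}\quad\tau_k\ge\tau_*+1.$$

There are $O(1/\lambda)$ steps, and every increment in (19) is $O(\lambda)$. The boundedness assumption of Lemma 4.1 is therefore satisfied.

Before stopping, $\sigma_{k+1}-\sigma_k\le-(\frac14-o(1))b\lambda<0$. Each $E_k$ with even index thus exceeds $E_{k-2}$ by at least $b\lambda+o(\lambda)$. Consequently,

$$E_k\ge bk\lambda/4\ge2\beta\lambda\qquad(k\ge2\text{ even}).\tag{20}$$

Interpolate $\sigma_k$, $j_k$ and the odd-indexed $E_k$ linearly in $\tau$. These functions are uniformly Lipschitz. Let $(\sigma,j,\bar E)$ be any subsequential limit as $\kappa\to\infty$, with parameters converging in $\mathcal Q$.

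Where $\tau>0$ and $\bar E>0$, both the odd and the even $E_k$ are bounded away from zero, the latter by (20). There $d_k=(1+o(1))\lambda$. Summing (19) over pairs of steps shows that

$$\frac{d\sigma}{d\tau}=j-b,\qquad \frac{dj}{d\tau}=-1,\qquad 2\frac{d\bar E}{d\tau}=F\cos\sigma\,\frac{d\sigma}{d\tau}+b .$$

Thus $j=-\tau$, and $\sigma$ and $\bar E$ are given by (18). In the limit, none of the stopping conditions can be met before $\tau_*$.

In a fixed small neighborhood of $\tau_*$, we have $j<-2$ and $F\cos\sigma$ close to $1$. There (19) gives

$$E_{k+2}\le E_k-\lambda\qquad(k\text{ odd}).\tag{21}$$

Hence the process stops because $E_{N_1}\le\beta\lambda$ at an odd index. Uniformly on $\mathcal Q$, we have $\tau_{N_1}\to\tau_*$ and $N_1\lambda\to\tau_*$. This last pulse ends at

$$(\phi,j)=(\pi+\sigma(\tau_*),-\tau_*)+o(1),$$

where $\phi$ is close to $\pi-\theta$. Substituting (18) and $\bar E(\tau_*)=0$ shows that the pendulum energy of this point is $\mathcal E_*+o(1)$.

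*Shooting.* Fix an odd $N$ with $N\lambda$ in the middle third of $[\tau_-,\tau_+]$. Let $\mathcal U\subset\mathcal Q$ be the relatively open set on which $E_k>\beta\lambda$ for $1\le k<N$. On $\mathcal U$, the value $\xi_N=E_N+O(\varepsilon)$ of $\xi$ at the end of pulse $N$ is continuous.

The set $\mathcal P=\{\xi_N\ge0\}\subset\mathcal U$ is closed in $\mathcal Q$. Indeed, on $\mathcal P$ we have $E_N\ge-o(\lambda)$. Then (20), (21) and the positivity of $\bar E$ before $\tau_*$ give $E_k\ge2\beta\lambda$ for all $1\le k<N$. Limit points of $\mathcal P$ therefore remain in $\mathcal U$.

On the side $\tau_*=\tau_+$ we have $N_1>N$, and so $\xi_N>0$. On the side $\tau_*=\tau_-$ we have $N_1<N$, so this side is disjoint from $\mathcal U$. Every path between these two sides thus meets the compact set $\{\xi_N=0\}$. A compact set that separates two opposite sides of a rectangle contains a continuum joining the other two. Let $\mathcal C$ be such a continuum.

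On $\mathcal C$ we have $N_1=N$, and $W^u_+(p)$ lies on a stable fiber whose base point has $\zeta=\mathcal E_*+o(1)$. Hence $\zeta$ takes both signs on $\mathcal C$, and it has a zero in the closure of $\mathcal C\cap\{\zeta<0\}$. At this zero, $W^u_+(p)\subset W^s(q)$. Symmetry gives (i).

The connection in (ii) was found in Section 4.1. Along it, $W^u(q)$ contains the unstable fibers, while $W^s(p)$ agrees locally with $W^s_{\rm loc}(\mathcal M)$. The intersection is therefore transverse.

At points of $\mathcal C$ with $\zeta<0$, the branch $W^u_+(p)$ converges to $p$. Its base point is not $p$, so it does not lie in the stable fiber $W^{ss}(p)$. Lemma 3.4 applies and gives (iii).

The number of admissible $N$ is of order $1/\lambda\asymp\sqrt\kappa/\ln\kappa$. Different values give different points, since $N=N_1$. The positions follow from $D=4\kappa/(b\lambda)^2$ and $f=F\sqrt D$. ∎

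## 6 A homoclinic flip of the real saddle

Let $\alpha_0\in(0,\pi/2)$ be the unique solution of $2\alpha_0-\sin2\alpha_0=2\pi/3$. Define $L_0$ and $\theta_0\in(0,\pi/2)$ by

$$L_0=3\sin2\alpha_0,\qquad \tan\theta_0=\frac{L_0-\sin L_0}{1-\cos L_0}.$$

Then $\alpha_0\approx1.303$, $L_0\approx1.533$ and $\theta_0\approx0.506$.

**Theorem 6.1** [Flip point]. *For every sufficiently large $\kappa$, there is a parameter point with*

$$f/\sqrt\kappa=\sec\alpha_0\sec\theta_0+o(1),\qquad \delta/\kappa=-1-\sec^2\alpha_0+o(1),$$

*at which both branches of $W^{uu}(q)$ are homoclinic to $q$. They form a symmetric pair of orbit flips, with pulse signs $(+,+,-)$ and $(-,-,+)$.*

*Proof.* We use (17) with the lower sign. Near $(\alpha_0,\theta_0)$, the first two limiting values are

$$E_1=-\tan\theta\sin^2\alpha<0,\qquad E_2=\sin^22\alpha\,(\tan\alpha-\tan\theta)>0 .$$

By Lemma 4.1, the branches make three pulses with the stated signs.

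Put $L=6\alpha-2\pi$. Modulo $2\pi$, the third pulse ends at $(\phi,j)=(L-\theta,0)+o(1)$. The limiting values there satisfy

$$\mathcal E=L-\sin L-\tan\theta\,(1-\cos L),\qquad 2E_3-\mathcal E=3\sin2\alpha-6\alpha+2\pi .$$

Both expressions vanish at $(\alpha_0,\theta_0)$, and the end point then lies on $\Gamma$. The zero is nondegenerate, because the second expression depends only on $\alpha$ and has nonzero derivative, while $\partial_\theta\mathcal E\neq0$.

Evaluate $\xi$ at the end of the third pulse. Evaluate $\zeta$ at the base point of the point of $W^s_{\rm loc}(\mathcal M)$ with the same $(\phi,\nu,W)$. The continuous map $(\alpha,\theta)\mapsto(\xi,\zeta)$ converges uniformly to $(E_3,\mathcal E)$. By invariance of the Brouwer degree, it has a zero that tends to $(\alpha_0,\theta_0)$. At this zero, $W^{uu}(q)\subset W^s(q)$. The position follows from $D=\kappa\sec^2\alpha$. ∎

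By Proposition 2.1(iii), these orbits are also inclination flips of the stable manifold whenever they are nondegenerate.

## 7 Perspectives and conclusions

Chaotic switching, Shilnikov orbits, Bykov cycles and homoclinic flips occur in (1) for all sufficiently strong coupling. No kneading word is forbidden, and the number of T-points in the $(f,\delta)$-plane is unbounded as $\kappa\to\infty$.

The thresholds for $\kappa$ come from compactness arguments and are not explicit, so the three existence theorems do not validate the diagram of [7] at $\kappa=2$. Our T-points and flip involve several pulses, and we do not claim that they are continuations of the two points computed there. We have also not shown that $(f,\delta)$ unfolds them transversally, or that the chaotic sets are attractors.

Proposition 2.1 does apply at $\kappa=2$. It shows that an unfolding of the flip point of [7] must account for a simultaneous orbit flip and inclination flip. A generic vector field needs two separate conditions for this, whereas uniform damping of a Hamiltonian system makes them the same condition. Determining that unfolding is a natural next step.
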